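\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill $\square$\medskip}

\newcommand{\C}{\mathbb{C}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pd}{\partial}
\newcommand{\pdol}{\overline{\partial}}
\newcommand{\nablaol}{\overline{\nabla}}
\newcommand{\Hol}{\mathsf{Hol}}

\title{Integrability of noncommutative almost complex structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beggs and Smith proved that nine integrability conditions on a noncommutative almost
complex structure are equivalent, and that they make the de Rham complex a double complex.
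We deduce their theorem from two formulas for the derivation $\extd-\pd-\pdol$.
We then derive its consequences for holomorphic modules and for the Hodge to de Rham
spectral sequence.
\end{abstract}

\section{Introduction}

\subsection{Philosophy}
An almost complex structure on a manifold has a single obstruction to integrability, its
Nijenhuis tensor \cite{NN}. The familiar tests for integrability agree because each of them
detects that tensor.

Over a noncommutative algebra $A$ one has differential forms but, in general, no Lie bracket
of vector fields, so the usual definition of the tensor is lost. Beggs and Smith \cite{BS}
showed that the tests which can be written in terms of forms still agree. They did so by
deducing the tests from one another.

It is quicker to keep the obstruction. The operators $\pd$ and $\pdol$ obey the Leibniz rule
whether or not the structure is integrable. The difference
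$$
N=\extd-\pd-\pdol
$$
therefore obeys it too. Since $N$ kills $A$, it is zero as soon as it kills the exact 1-forms.
All that remains is to recognize $N$ in each test.

\subsection{Overview of the paper}
The central result of \cite{BS} is that an integrable almost complex structure $J$ satisfies
$$
\extd=\pd+\pdol,\qquad \pd^2=0,\qquad \pd\pdol+\pdol\pd=0,\qquad \pdol^2=0
$$
in all degrees, where integrability can be defined by any one of nine equivalent conditions
in degrees zero and one. It is announced in \cite[\S1.2]{BS} and is spread over Lemmas 3.2
and 3.3 and Propositions 3.4--3.8 there. (All references to \cite{BS} are to the arXiv version.)

Section \ref{sect.acs} constructs the $(p,q)$-forms and the operators $\pd$ and $\pdol$.
In Section \ref{sect.int} we show that every almost complex structure satisfies
$$
J^2\extd-2J\extd J=-8N \quad\hbox{on 1-forms},\qquad\qquad
\pd^2+\pdol^2=-N\extd \quad\hbox{on }A,
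$$
and we read off the result, Theorem \ref{thm.main}. Together with Lemma \ref{lem.leibniz},
it contains all seven of the statements just cited, under the same hypotheses. These two
sections use nothing beyond the definitions.

The last two sections are not needed for the theorem. They recover the main cohomological
results of \cite{BS}. Section \ref{sect.hol} treats the abelian category of holomorphic
modules and the long exact sequence, and shows by an example that
\cite[Prop.~4.5]{BS} needs a second flatness hypothesis. Section \ref{sect.ss} identifies
the first page of the Hodge to de Rham spectral sequence.

\subsection{Relation to classical almost complex geometry}
The tools used here are classical. Testing a derivation of forms on functions and exact
1-forms is the method of Fr\"olicher and Nijenhuis \cite{FN}. The closest commutative
treatment we know is the account by Cirici and Wilson \cite[\S2]{CW}. There one verifies that
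$\extd$ has four components $\bar\mu,\pdol,\pd,\mu$, splits $\extd^2=0$ into seven relations,
splits the Leibniz rule into its components, and uses Cartan's formula to identify
$\mu+\bar\mu$ with a multiple of the dual of the Nijenhuis tensor.

On a manifold our $N$ is $\mu+\bar\mu$, and Lemma \ref{lem.leibniz} splits the Leibniz rule
in the same way. Because $N$ is defined as a difference, however, we need no information
about the components of $\extd$ beyond the fact that a 2-form has three. Of the seven relations
we need only two, and those only on $A$. Vector fields do not appear.

\subsection{Relation to other work}
The proof in \cite[\S3.1]{BS} links the nine conditions in twelve steps. It expands $\extd$ on
the product of an element of $A$ and a 1-form in three separate calculations (in Lemma 3.2,
Lemma 3.3 and Proposition 3.4), passes to higher degrees by an induction (Proposition 3.5),
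and proves the Leibniz rule for $\pd$ and $\pdol$ afterwards. We prove that rule first.
The three calculations and the induction are then all replaced by
Lemma \ref{lem.N}(a), and the implications are replaced by identities. Three ingredients come
from \cite{BS}: formula (\ref{eq.JJ}), the polynomials $J(J\mp2\ii)$, and the use of the
components of $\extd^2a=0$. Our contribution is to combine them into exact formulas for
one operator.

The theorem is quoted from \cite{BS} by \'O Buachalla \cite[Lemmas 2.13 and 2.15]{OB}.
It also appears in the book of Beggs and Majid \cite[Ch.~7]{BM}, from which it is quoted by
Biswas, Guin and Kumar \cite[\S2]{BGK}. Our references to the book rely on that last
account, and the detailed comparison above is with \cite{BS} only.

\section{Almost complex structures}
\label{sect.acs}

\subsection{Differential $*$-calculi}
Let $A$ be a unital $*$-algebra over $\C$. A {\sf differential $*$-calculus} on $A$ is a
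differential graded algebra $(\Omega=\bigoplus_{n\ge0}\Omega^n,\extd)$ with $\Omega^0=A$,
generated as an algebra by $A$ and $\extd A$, and equipped with a conjugate-linear,
degree-preserving involution that extends the one on $A$ and satisfies
$$
(\extd\xi)^*=\extd(\xi^*),\qquad (\xi\wedge\eta)^*=(-1)^{|\xi||\eta|}\,\eta^*\wedge\xi^*.
$$
No commutativity is assumed of the product $\wedge$. By a {\sf super-derivation} we mean a
linear map $D:\Omega\to\Omega$ of degree one such that
$D(\xi\wedge\eta)=D\xi\wedge\eta+(-1)^{|\xi|}\xi\wedge D\eta$.

\begin{defin}
{\rm \cite[Defn.~2.6]{BS}}
An {\sf almost complex structure} is a $\C$-linear, degree-preserving derivation $J$ of
$\Omega$ such that $JA=0$ and, for all $\omega\in\Omega^1$,
$$
J^2\omega=-\omega \qquad\hbox{and}\qquad J(\omega^*)=(J\omega)^*.
$$
\end{defin}

We fix such a $J$ from now on.

\medskip\noindent{\bf Warning.}
The equation $J^2=-1$ is required only in degree one. For 1-forms $\omega$ and $\eta$ the
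Leibniz rule gives $J^2(\omega\wedge\eta)=2J\omega\wedge J\eta-2\,\omega\wedge\eta$. Hence the
map $J\wedge J:\omega\wedge\eta\mapsto J\omega\wedge J\eta$ is well defined, and
\begin{equation}
\label{eq.JJ}
1-J\wedge J=-\tfrac12J^2 \qquad\hbox{on }\Omega^2.
\end{equation}

\subsection{Forms of type $(p,q)$}
For $p,q\ge0$, the forms of {\sf type $(p,q)$} are the elements of
$$
\Omega^{p,q}:=\{\xi\in\Omega^{p+q}\;|\;J\xi=(p-q)\ii\,\xi\}.
$$

\begin{lemma}
\label{lem.types}
We have
$$
\Omega^{p,q}\wedge\Omega^{r,s}\subset\Omega^{p+r,q+s},\qquad
\Omega^n=\bigoplus_{p+q=n}\Omega^{p,q},\qquad
(\Omega^{p,q})^*=\Omega^{q,p}.
$$
\end{lemma}
\begin{pf}
The eigenvalues of a derivation add under multiplication, which is the first assertion.
The other two are clear in degree zero. They hold in degree one because there $J^2=-1$ and $J$
commutes with the conjugate-linear map $*$. For $n\ge1$, the space $\Omega^n$ is therefore spanned
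by products of $p$ factors from $\Omega^{1,0}$ and $q$ factors from $\Omega^{0,1}$, in any
order, with $p+q=n$. Such a product lies in $\Omega^{p,q}$ and its star lies in $\Omega^{q,p}$.
For fixed $n$ the eigenvalues $(p-q)\ii$ are distinct, so the sum is direct and the products
of type $(p,q)$ span $\Omega^{p,q}$. Thus $(\Omega^{p,q})^*\subset\Omega^{q,p}$, with
equality because $*$ is an involution.
\end{pf}

\subsection{The operators $\pd$ and $\pdol$}
Write $\pi^{p,q}$ for the projection onto $\Omega^{p,q}$. Define linear operators $\pd$ and
$\pdol$ on $\Omega$ by
$$
\pd\xi:=\pi^{p+1,q}\extd\xi,\qquad \pdol\xi:=\pi^{p,q+1}\extd\xi
\qquad\hbox{for }\xi\in\Omega^{p,q}.
$$

\begin{lemma}
\label{lem.leibniz}
The operators $\pd$ and $\pdol$ are super-derivations, and $(\pd\xi)^*=\pdol(\xi^*)$ and
$(\pdol\xi)^*=\pd(\xi^*)$ for all $\xi\in\Omega$.
\end{lemma}
\begin{pf}
Let $\xi\in\Omega^{p,q}$ and $\eta\in\Omega^{r,s}$. Using Lemma \ref{lem.types}, take the
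components of types $(p+r+1,q+s)$ and $(p+r,q+s+1)$ in the Leibniz rule for
$\extd(\xi\wedge\eta)$, and those of types $(q,p+1)$ and $(q+1,p)$ in
$(\extd\xi)^*=\extd(\xi^*)$.
\end{pf}

\section{Integrability}
\label{sect.int}

\subsection{The obstruction}
The role of the Nijenhuis tensor will be played by
$$
N:=\extd-\pd-\pdol.
$$
Since $\Omega^2=\Omega^{2,0}\oplus\Omega^{1,1}\oplus\Omega^{0,2}$,
\begin{equation}
\label{eq.N1}
N=\pi^{0,2}\extd\quad\hbox{on }\Omega^{1,0},\qquad\qquad
N=\pi^{2,0}\extd\quad\hbox{on }\Omega^{0,1}.
\end{equation}

\begin{lemma}
\label{lem.N}
For every almost complex structure:
\begin{enumerate}
\item[(a)] $N$ is an $A$-bimodule map, and $N=0$ if $N(\extd A)=0$;
\item[(b)] $J^2\extd-2J\extd J=-8N$ on $\Omega^1$;
\item[(c)] $\pd^2+\pdol^2=-N\extd$ on $A$.
\end{enumerate}
\end{lemma}
\begin{pf}
(a) By Lemma \ref{lem.leibniz}, $N$ is a super-derivation, and it kills $A$ because
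$\Omega^1=\Omega^{1,0}\oplus\Omega^{0,1}$. So $N$ is a bimodule map whose kernel is a
subalgebra containing $A$. If that subalgebra also contains $\extd A$, it is all of $\Omega$.

(b) Let $\omega$ be a 1-form with $J\omega=\pm\ii\,\omega$. The left-hand side sends $\omega$ to
$J(J\mp2\ii)\extd\omega$. The operator $J(J\mp2\ii)$ kills the components of $\extd\omega$ with
eigenvalues $0$ and $\pm2\ii$. By (\ref{eq.N1}) the remaining component is $N\omega$, and it is
multiplied by $(\mp2\ii)(\mp4\ii)=-8$.

(c) For $a\in A$, the equation $\extd^2a=0$ reads $\extd\pd a=-\extd\pdol a$. Applying
$\pi^{0,2}$ and $\pi^{2,0}$ gives $N\pd a=-\pdol^2a$ and $N\pdol a=-\pd^2a$. Now add.
\end{pf}

\subsection{The Beggs--Smith integrability theorem}

\begin{theorem}
\label{thm.main}
Let $J$ be an almost complex structure on a differential $*$-calculus $\Omega$.
Each of the following conditions holds if and only if $\extd=\pd+\pdol$ on all of $\Omega$:
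\begin{enumerate}
\item[(1)] $\pdol^2=0$ on $A$;
\item[(2)] $\pd^2=0$ on $A$;
\item[(3)] $\extd=\pd+\pdol$ on $\Omega^1$;
\item[(4)] $\extd\Omega^{1,0}\subset\Omega^{2,0}\oplus\Omega^{1,1}$;
\item[(5)] $\extd\Omega^{0,1}\subset\Omega^{1,1}\oplus\Omega^{0,2}$;
\item[(6)] $(1-J\wedge J)\extd J-J\extd=0$ on $\Omega^1$;
\item[(7)] $J^2\extd J+2J\extd=0$ on $\Omega^1$;
\item[(8)] $J^2\extd-2J\extd J=0$ on $\Omega^1$;
\item[(9)] $J\extd J\extd=0$ on $A$.
\end{enumerate}
When they hold, $\extd\Omega^{p,q}\subset\Omega^{p+1,q}\oplus\Omega^{p,q+1}$ for all $p$ and $q$, and
\begin{equation}
\label{eq.double}
\pd^2=0,\qquad \pd\pdol+\pdol\pd=0,\qquad \pdol^2=0 \qquad\hbox{on }\Omega.
\end{equation}
Whether or not they hold, the operators in (6)--(8) are $A$-bimodule maps, so those conditions
may be checked on left or right module generators of $\Omega^1$.
\end{theorem}
\begin{pf}
Compose Lemma \ref{lem.N}(b) on the right with $J$ and with $\extd$, and use (\ref{eq.JJ}).
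This shows that the operators in (6), (7), (8) and (9) are, respectively,
$$
4NJ,\qquad -8NJ,\qquad -8N,\qquad 4N\extd.
$$
The first three are bimodule maps because $N$ and $J$ are.

As $J$ is invertible on $\Omega^1$, each of (3), (6), (7) and (8) says that $N(\Omega^1)=0$,
while (9) says that $N(\extd A)=0$. By Lemma \ref{lem.types} the involution makes (4)
equivalent to (5), and by (\ref{eq.N1}) the two together say that $N(\Omega^1)=0$.
By Lemma \ref{lem.leibniz} it makes (1) equivalent to (2), and by Lemma \ref{lem.N}(c) the two
together say that $N(\extd A)=0$, since $\pd^2a$ and $\pdol^2a$ have different types.
By Lemma \ref{lem.N}(a), every condition is therefore equivalent to $N=0$.

Finally, if $N=0$ and $\xi\in\Omega^{p,q}$, then $\extd\xi=\pd\xi+\pdol\xi$, and the relations
(\ref{eq.double}) are the three components of $\extd^2\xi=0$.
\end{pf}

The structure $J$ is called {\sf integrable} when these conditions hold. We assume for the
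rest of the paper that it is.

\section{Holomorphic modules}
\label{sect.hol}

\subsection{$\pdol$-operators}
On a complex manifold, a holomorphic vector bundle can be described as a smooth bundle with
a $\pdol$-operator of square zero. Following \cite{KLS} and \cite[\S4]{BS}, one takes this
description as a definition.

A {\sf $\pdol$-operator} on a left $A$-module $E$ is a linear map
$\nablaol:E\to\Omega^{0,1}\otimes_AE$ such that $\nablaol(ae)=\pdol a\otimes e+a\nablaol e$.
By the Leibniz rule for $\pdol$, the formula
\begin{equation}
\label{eq.extend}
\nablaol(\xi\otimes e)=\pdol\xi\otimes e+(-1)^q\,\xi\wedge\nablaol e,
\qquad \xi\in\Omega^{0,q},
\end{equation}
gives a well-defined extension to $\Omega^{0,\bullet}\otimes_AE$. When it is applied twice the
cross terms cancel, and since $\pdol^2=0$ we obtain
$\nablaol^2(\xi\otimes e)=\xi\wedge\nablaol^2e$.

\begin{defin}
The pair $(E,\nablaol)$ is a {\sf holomorphic module} if $\nablaol^2E=0$. Its cohomology
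$H^\bullet(E,\nablaol)$ is that of the complex $\Omega^{0,\bullet}\otimes_AE$. Holomorphic
modules form a category $\Hol(A)$, whose morphisms are the $A$-module maps $\phi$ with
$\nablaol\phi=(\id\otimes\phi)\nablaol$.
\end{defin}

If an $A$-module map $\phi$ commutes with $\pdol$-operators in this sense, then by
(\ref{eq.extend}) the map $\id\otimes\phi$ commutes with their extensions. The extensions are
linear over the subalgebra $A_{\sf hol}:=\{a\in A\;|\;\pdol a=0\}$.

\subsection{Exact sequences}
The next result is included for completeness, and no simplification is claimed for it.
The argument is that of \cite[Props.~4.5 and 4.6]{BS}, with a check on the curvature of a
kernel added. That check uses the flatness of $\Omega^{0,2}$, a hypothesis which is missing
from \cite[Prop.~4.5]{BS} but is present in \cite[Prop.~7.15]{BM}.

\begin{propos}
\label{prop.hol}
If $\Omega^{0,1}$ and $\Omega^{0,2}$ are flat right $A$-modules, then $\Hol(A)$ is abelian,
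and its kernels and cokernels are those of the underlying modules. If every $\Omega^{0,q}$ is
flat, as happens when every $\Omega^n$ is, then a short exact sequence $0\to E\to F\to G\to0$
in $\Hol(A)$ induces a long exact sequence of left $A_{\sf hol}$-modules
$$
0\to H^0(E,\nablaol)\to H^0(F,\nablaol)\to H^0(G,\nablaol)\to H^1(E,\nablaol)\to\cdots.
$$
\end{propos}
\begin{pf}
The category is clearly additive. Let a morphism $\phi:E\to F$ have module kernel $K$ and
cokernel $C$. By right exactness of the tensor product, $\nablaol$ descends to
$\Omega^{0,\bullet}\otimes_AC$ and makes $C$ holomorphic. By flatness,
$\Omega^{0,q}\otimes_AK$ is the kernel of $\id\otimes\phi$ for $q\le2$, so $\nablaol$ restricts
to $K$ and has square zero there. The universal properties of $K$ and $C$ pass to $\Hol(A)$
because $\Omega^{0,1}\otimes_AK\to\Omega^{0,1}\otimes_AE$ is injective and $F\to C$ is
surjective. The morphism from the coimage of $\phi$ to its image is bijective, and the inverse
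of a bijective morphism is a morphism. Hence $\Hol(A)$ is abelian.

If every $\Omega^{0,q}$ is flat, then $\Omega^{0,\bullet}\otimes_A-$ turns the given sequence
into a short exact sequence of complexes of $A_{\sf hol}$-modules. Every such sequence has a
long exact cohomology sequence \cite[Thm.~1.3.1]{W}.
\end{pf}

\begin{example}
\rm
The category $\Hol(A)$ can fail to be abelian even when $\Omega^{1,0}$ and $\Omega^{0,1}$ are
free. Let $A=\C[t,z_1,z_2,\bar z_1,\bar z_2]$, with $t^*=t$ and $z_j^*=\bar z_j$. Take the
polynomial forms on $\C^2$, with their usual integrable $J$ and with $t$ as a parameter, so
that $\extd t=0$. Let $\Omega$ be their quotient by the multiples of $t$ in degrees $\ge2$.
These multiples form an ideal stable under $\extd$, $*$ and $J$. Put
$\alpha=\bar z_1\,\extd\bar z_2$. Then $\Omega^{0,2}\cong A/tA$, with generator $\pdol\alpha$.

Let $E$ be free on $e_1,e_2$, with $\nablaol e_1=\alpha\otimes te_2$ and $\nablaol e_2=0$.
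It is holomorphic because $t\,\pdol\alpha=0$. Give $A/tA$ the holomorphic structure induced
by $\pdol$. The two coordinates on $E$, reduced modulo $t$, are morphisms $f_1,f_2:E\to A/tA$.
The module kernel $K$ of $f_2$ is free on $e_1$ and $k=te_2$. It inherits a $\pdol$-operator,
for which
$$
\nablaol^2(ae_1+bk)=a\,\pdol\alpha\otimes k\;\in\;\Omega^{0,2}\otimes_AK.
$$
This vanishes only when $a\in tA$.

Now let $g:H\to E$ be a morphism in $\Hol(A)$ with $f_2g=0$. As $\Omega^{0,1}$ is free, the map
$g:H\to K$ commutes with the $\pdol$-operators. Its image is therefore killed by the curvature
of $K$, and so $f_1g=0$. If $\Hol(A)$ were abelian, the epimorphism $f_2$ would be the
cokernel of its kernel, and $f_1$ would factor through $f_2$. This is impossible because
$f_2(e_1)=0$ and $f_1(e_1)\ne0$.
\end{example}

\section{The Hodge to de Rham spectral sequence}
\label{sect.ss}

The column filtration of a first-quadrant double complex gives a spectral sequence whose first
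page is the cohomology of the columns and which converges to the cohomology of the total
complex \cite[\S5.6]{W}. By Theorem \ref{thm.main} this applies to
$(\Omega^{\bullet,\bullet},\pd,\pdol)$, and gives
$$
E_1^{p,q}=H^q(\Omega^{p,\bullet},\pdol)\;\Longrightarrow\;H^{p+q}(\Omega,\extd).
$$
On a complex manifold the first page is the cohomology of the bundles of holomorphic
$p$-forms. The noncommutative counterpart is \cite[Prop.~6.1]{BS}. The proof there computes the
curvature and then compares two complexes. If the whole differential is transported at once,
the curvature computation can be left out.

\begin{propos}
Fix $p$, and suppose that the multiplication map
$m:\Omega^{0,\bullet}\otimes_A\Omega^{p,0}\to\Omega^{p,\bullet}$ is bijective. Then
$\nablaol:=m^{-1}\pdol$ makes $\Omega^{p,0}$ a holomorphic module, and
$E_1^{p,q}\cong H^q(\Omega^{p,0},\nablaol)$ for all $q$.
\end{propos}
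\begin{pf}
Put $\delta=m^{-1}\pdol m$, so that $\delta^2=0$ and $m$ is an isomorphism of complexes.
Since $m$, and hence $m^{-1}$, is left $\Omega^{0,\bullet}$-linear, the Leibniz rule for $\pdol$
gives
$$
\delta(\xi\otimes\eta)=\pdol\xi\otimes\eta+(-1)^q\,\xi\wedge\nablaol\eta,
\qquad \xi\in\Omega^{0,q},\ \eta\in\Omega^{p,0}.
$$
For $q=0$ this says that $\nablaol$ is a $\pdol$-operator. For general $q$ it says that
$\delta$ is its extension (\ref{eq.extend}). Both assertions follow.
\end{pf}

\end{document}
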